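\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\id}{{\rm id}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\itm}{\par\smallskip\noindent}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Duality of Hopf $C^*$-algebras without Haar weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Pontryagin duality does not force a Hopf $C^*$-algebra to have a Haar weight. We construct a Fourier duality, in the sense of Ng, between two Hopf $C^*$-algebras with cancellation, bounded coidentities and bounded antipodes, one of which also satisfies the Hopf axiom of Vaes and Van Daele. Neither algebra has a non-trivial invariant weight, and the duality has no realization by a multiplicative unitary. The same conclusions hold for a second example, which is self-dual, irreducible and reduced, and whose antipode has a polar decomposition.
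\end{abstract}
\noindent{\small 2020 Mathematics Subject Classification: Primary 46L67; Secondary 46L05, 22D35}

\section*{0\hspace{0.25in}Introduction}

The existence of a Haar measure is a theorem for locally compact groups and for compact quantum groups (\cite{Wor1}). For locally compact quantum groups it is an axiom (\cite{KV}, \cite{MNW}). It is a long-standing aim to derive it from conditions on a $C^*$-algebra and its comultiplication; see the introduction of \cite{MNW}. The usual candidates are properness, cancellation, the existence of an antipode, and the injectivity condition of Vaes and Van Daele (\cite{VaV}).

\medskip
A much stronger requirement is the existence of a Pontryagin dual. Ng (\cite{Ng}) formulated this without Hilbert spaces or weights. A \emph{Fourier duality} consists of two Hopf $C^*$-algebras and a unitary bicharacter whose Fourier transforms are dense in both. One of his reasons for the definition was that a duality might have no underlying multiplicative unitary. His concrete examples, however, are all derived from multiplicative unitaries (\cite{BS}, \cite{Wor2}). Another weight-free approach to duality is given in \cite{Kuz}. This leaves a basic question. If two Hopf $C^*$-algebras with antipodes are dual to each other, must they come from a locally compact quantum group?

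\medskip
We show that the answer is no. Our main result, Theorem \ref{main}, gives a Fourier duality $(T,X,S)$ in which both algebras have cancellation, a bounded coidentity and a bounded antipode, and in which $T$ satisfies the axiom of Vaes and Van Daele. Nevertheless, a lower semicontinuous invariant weight on either algebra takes only the values $0$ and $\infty$. Both Fourier algebras vanish, and there is no covariant representation.

\medskip
The algebra $T$ is generated by the coefficients of one representation of a discrete quantum group, the dual of the free product of two copies of $SO(3)$. In Section 2 we build this representation from a tree and the rotations of Lubotzky, Phillips and Sarnak (\cite{LPS}), and we prove two estimates. The first uses the spectral gap of these rotations to show that the coefficients decay with the word length. The second uses their freeness to show that certain singular functionals have compact Fourier transforms. Section 3 turns these estimates into a duality. Limits of finite-dimensional representations with a spectral gap were used for another purpose by Wassermann (\cite{Was}).

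\medskip
One might hope to exclude such examples by asking that the duality be reduced and the algebras irreducible, as in \cite[Section 4]{Ng}. Section 4 shows that this is not enough either, even if there is a coidentity and an antipode with a polar decomposition (Theorem \ref{second}). We do not decide whether irreducibility and the axiom of Vaes and Van Daele \emph{together} yield a Haar weight. Nor do our examples bear on the situation where a multiplicative unitary is given.

\section{Preliminaries and notation}

Tensor products of $C^*$-algebras are minimal, and representations are non-degenerate and non-zero. We write $\sigma$ for the flip, $[\,\cdot\,]$ for the closed linear span and $\delta^{(2)}=(\delta\otimes\id)\delta$. For $f\in S^*$ and $s\in S$, we put $(s\cdot f)(x)=f(xs)$ and $(f\cdot s)(x)=f(sx)$.

\begin{defn}
A \emph{Hopf $C^*$-algebra} is a $C^*$-algebra $S$ with a coassociative non-degenerate $*$-homomorphism $\delta:S\to M(S\otimes S)$ such that $\delta(S)(1\otimes S)$ and $(S\otimes 1)\delta(S)$ lie in $S\otimes S$.
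\itm (a) It has \emph{cancellation} if both sets span dense subspaces of $S\otimes S$.
\itm (b) A \emph{coidentity} is a character $\epsilon$ with $(\epsilon\otimes\id)\delta=\id=(\id\otimes\epsilon)\delta$. A \emph{coinvolution} is an involutive $*$-anti-automorphism $R$ with $\delta R=\sigma(R\otimes R)\delta$.
\itm (c) It satisfies the \emph{axiom of Vaes and Van Daele} (\cite{VaV}) if the contractions $x\otimes y\mapsto\delta(x)(1\otimes y)$ and $x\otimes y\mapsto(x\otimes1)\delta(y)$ from the Haagerup tensor product $S\otimes_hS$ to $S\otimes S$ are injective.
\end{defn}

Parts (a), (b) and (c) of the next definition are taken from \cite{Ng}.

\begin{defn}
Let $S$ and $T$ be Hopf $C^*$-algebras and let $X\in M(T\otimes S)$ be a unitary.
\itm (a) The triple $(T,X,S)$ is a \emph{Fourier duality} if
\begin{equation}\label{bich}
(\id\otimes\delta)(X)=X_{12}X_{13},\qquad(\delta\otimes\id)(X)=X_{13}X_{23},
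\end{equation}
and if those slices $(\id\otimes f)(X)$ and $(g\otimes\id)(X)$ ($f\in S^*$, $g\in T^*$) which lie in $T$ and $S$ are dense in $T$ and $S$ respectively.
\itm (b) Representations $\mu$ of $S$ and $\nu$ of $T$ on one Hilbert space form an \emph{$X$-covariant representation} if $Y=(\id\otimes\mu)(X)$ and $V=(\nu\otimes\id)(X)$ satisfy $Y_{12}X_{13}V_{23}=V_{23}Y_{12}$.
\itm (c) A (left, right) \emph{Hopf ideal} is a non-zero, closed, $S$-invariant (left, right) ideal of $S^*$. The \emph{Fourier algebra} $A_S$ is the intersection of the two-sided Hopf ideals, and $S$ is \emph{irreducible} if each of them separates the points of $S$. The duality is \emph{reduced} if the slices of $X$ by $A_S$ and $A_T$ form dense subspaces of $T$ and $S$ respectively.
\itm (d) The duality is of \emph{Kac type} if $S$ and $T$ have cancellation, coidentities, and coinvolutions which are antipodes in the sense that, for all $f\in S^*$ and $g\in T^*$,
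$$R_S((g\otimes\id)(X))=(g\otimes\id)(X^*),\qquad R_T((\id\otimes f)(X))=(\id\otimes f)(X^*).$$
\end{defn}

A covariant representation realizes $X$ as the multiplicative unitary $(\nu\otimes\mu)(X)$. The full and the reduced dualities of a locally compact quantum group all have such a realization. Slicing the first leg of the relation in (b) gives
\begin{equation}\label{cov}
(\mu\otimes\id)\delta(x)=V(\mu(x)\otimes1)V^*\qquad(x\in S).
\end{equation}

\begin{defn}
A weight $\varphi$ on $S$ is \emph{left invariant} if $\varphi((\theta\otimes\id)\delta(x))=\varphi(x)$ for all states $\theta$ and all $x\in S_+$ with $\varphi(x)<\infty$. Right invariance is defined with $\id\otimes\theta$. We say that $S$ \emph{has no Haar weight} if every lower semicontinuous weight that is left or right invariant takes only the values $0$ and $\infty$.
\end{defn}

This is the notion of invariance used in \cite{KV} and \cite{MNW}. We require no faithfulness, density or KMS condition.

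The following lemma is a standard computation (compare \cite[Section 3]{BS} and \cite[3.3]{Ng}).

\begin{lem}\label{canc}
Let $S$ and $T\subseteq\cL(H)$ be $C^*$-algebras, with $T$ non-degenerate, and let $X\in M(T\otimes S)$ be a unitary. Let $N\subseteq S^*$ be a closed $S$-invariant subspace such that the slices $j(f)=(\id\otimes f)(X)$, $f\in N$, form a dense subspace of $T$. Let $\delta:T\to\cL(H\otimes H)$ be a $*$-homomorphism with $\delta(j(f))=(\id\otimes\id\otimes f)(X_{13}X_{23})$ for $f\in N$. Then
$$[\delta(T)(1\otimes T)]=T\otimes T=[(T\otimes1)\delta(T)].$$
In particular, $\delta$ is a non-degenerate $*$-homomorphism into $M(T\otimes T)$.
\end{lem}
\begin{pf}
We have $[S\cdot N]=N$ and $X(T\otimes S)=T\otimes S$. Hence, with $f\in N$, $s\in S$ and $t\in T$ varying,
\begin{align*}
[\delta(T)(1\otimes T)]&=[(\id\otimes\id\otimes f)(X_{13}X_{23}(1\otimes t\otimes s))]\\
&=[(\id\otimes\id\otimes f)(X_{13}(1\otimes t\otimes s))]=[j(s\cdot f)\otimes t]=T\otimes T.
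\end{align*}
The other equality follows in the same way from $[N\cdot S]=N$ and $(T\otimes S)X=T\otimes S$.
\end{pf}

We call a Hopf $C^*$-algebra $S$ with a coidentity \emph{transient} if, for all $x\in S_+$ and $r>0$, there is a representation $\rho$ of $S$ such that
\begin{equation}\label{trans}
(\id\otimes\rho\otimes\id)\delta^{(2)}((x-r)_+)=0.
\end{equation}

\begin{prop}\label{obstr}
Let $(T,X,S)$ be a Fourier duality with $S$ transient. Then $S$ has no Haar weight, $A_S=(0)$, and there is no $X$-covariant representation.
\end{prop}
\begin{pf}
Fix $x\in S_+$. Let $x_r=(x-r)_+$, choose $\rho$ as in (\ref{trans}) and let $\theta$ be a vector state of $\rho$. Applying the coidentity to (\ref{trans}) gives $(\rho\otimes\id)\delta(x_r)=0$ and $(\id\otimes\rho)\delta(x_r)=0$.

Let $\varphi$ be lower semicontinuous and left or right invariant, and suppose that $\varphi(x)<\infty$. Then $\varphi(x_r)<\infty$, and invariance under $\theta$ gives $\varphi(x_r)=0$. Letting $r\to0$, we get $\varphi(x)=0$.

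The functionals $f(\omega\circ\rho)f'$, with $f,f'\in S^*$ and $\omega$ normal, span a dense subspace of the normal functionals of the representations $(\pi\otimes\rho\otimes\pi')\delta^{(2)}$. Their closed span is therefore a Hopf ideal, and it annihilates $x_r$. So $A_S$ annihilates every $x_r$, and hence every $x$.

Finally, if $(\mu,\nu)$ were covariant, applying $\id\otimes\rho$ to (\ref{cov}) would give $\mu(x_r)=0$. Then $\mu=0$, which is impossible.
\end{pf}

\section{A representation of a free product}

For each $j\ge0$, choose a prime $p_j\equiv1\pmod4$ such that
$$d_j:=p_j+1\ge2^{12j+20}.$$
Consider the following tree. It has a distinguished edge $o$, whose two endpoints have depth $0$. A vertex $\alpha$ of depth $j$ has degree $d_\alpha=d_j$. One of its edges, its \emph{top edge}, is $o$ or leads towards $o$. The other edges lead to vertices of depth $j+1$. The top edge $a$ of a vertex of depth $j$ is given depth $|a|=j$. Colour the vertices $1$ and $2$ so that neighbours have different colours. Let $K$ be the $\ell^2$-space of the set of edges.

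For each vertex $\alpha$, number its edges $n=0,\dots,d_\alpha-1$. Let $B_\alpha\subseteq K$ consist of the functions
$$n\mapsto d_\alpha^{-1/2}\exp(\pi ikn/d_\alpha)\qquad(k\ \mbox{odd, taken modulo}\ 2d_\alpha),$$
extended by zero to the other edges. They form an orthonormal basis for the functions on the edges at $\alpha$. Complex conjugation permutes $B_\alpha$, and it has no fixed point because $d_\alpha$ is even. For $t=1,2$, the union $B_t$ of the sets $B_\alpha$ over the vertices of colour $t$ is an orthonormal basis of $K$. If $e\in B_\alpha$ and $e'\in B_\beta$, where $\alpha$ and $\beta$ have different colours, then
\begin{equation}\label{overlap}
|\langle e,e'\rangle|=Q(\alpha,\beta):=\begin{cases}(d_\alpha d_\beta)^{-1/2}&\mbox{if $\alpha$ and $\beta$ are neighbours,}\\0&\mbox{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{labels}
There is a map $g:B_1\cup B_2\to SO(3)$ with the following properties.
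\itm (a) We have $g(\bar e)=g(e)^{-1}$. Taking one $e$ from each pair $\{e,\bar e\}$, the elements $g(e)$ freely generate a free group $F$.
\itm (b) For each vertex $\alpha$ of depth $j$ and each non-trivial irreducible representation $\pi$ of $SO(3)$,
$$\Big\|\frac1{d_\alpha}\sum_{e\in B_\alpha}\pi(g(e))\Big\|\le8^{-(2j+2)}.$$
\end{lem}
\begin{pf}
We use the following theorem from \cite{LPS} (see also \cite{Lub}). For each prime $p\equiv1\pmod 4$ there are $(p+1)/2$ rotations which freely generate a free group and are such that the sum of $\pi(h)+\pi(h^{-1})$ over these rotations $h$ has norm at most $2\sqrt p$, for every non-trivial irreducible $\pi$. Since $2d_j^{-1/2}\le8^{-(2j+2)}$, this gives a suitable labelling of each $B_\alpha$, generating a free group $F_\alpha$.

Property (b) survives if each $F_\alpha$ is conjugated by some $k_\alpha\in SO(3)$. It remains to choose the $k_\alpha$ so that the conjugates generate their free product. This is a classical kind of genericity statement (see \cite{BM}), and we include a proof.

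Fix $n\ge1$ and $h_i\in F_{\alpha_i}\setminus\{1\}$ for $1\le i\le n$, with $\alpha_i\ne\alpha_{i+1}$. By analyticity, the equation $\prod_ik_{\alpha_i}h_ik_{\alpha_i}^{-1}=1$ holds either on a null set or identically. In the latter case, lift the $h_i$ to $SU(2)$. The product is then constant for $k_\alpha\in SU(2)$, and hence for $k_\alpha\in SL_2(\mathbb C)$. Put $k_\alpha=1+sN_\alpha$, where the $N_\alpha$ are nilpotent of rank one, with distinct ranges none of which is an eigenline of any $h_i$. Then
$$k_{\alpha_i}h_ik_{\alpha_i}^{-1}=-s^2\,{\rm Tr}(h_iN_{\alpha_i})N_{\alpha_i}+O(s)\qquad(s\to\infty).$$
These traces are non-zero, and $N_{\alpha_1}\cdots N_{\alpha_n}\ne0$. So the product is unbounded, a contradiction. There are only countably many words, and so almost every family $(k_\alpha)$ will do.
\end{pf}

Let $p_e$ be the projection onto $\mathbb Ce$. For a unitary representation $\pi$ of $F$, put
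$$D_t(\pi)=\sum_{e\in B_t}\pi(g(e))\otimes p_e\in\cL(H_\pi\otimes K).$$
We regard this unitary as a matrix indexed by the edges. Its $(a,b)$-entry is $\sum_ee(a)\overline{e(b)}\pi(g(e))$. This is a finite sum, it vanishes unless $a$ and $b$ share a vertex of colour $t$, and it is self-adjoint by Lemma \ref{labels}(a).

\medskip
Next we recall Wang's free product (\cite{Wang}) of two copies of the compact group $SO(3)$. It is a compact quantum group with tracial Haar state, whose $C^*$-algebra is the unital free product $C(SO(3))*C(SO(3))$. Its irreducible representations are the alternating tensor products
$$y=\pi_1^{(t_1)}\otimes\cdots\otimes\pi_n^{(t_n)}\qquad(n\ge0,\ t_l\ne t_{l+1}),$$
where $\pi_l^{(t_l)}$ is a non-trivial irreducible representation of the copy $t_l\in\{1,2\}$. We write $|y|=n$.

The dual discrete quantum group is $\cM=\prod_y\cL(H_y)$. It has a normal comultiplication $\delta$, the coidentity given by the empty word, and an antipode $R$ which is a normal coinvolution. The algebraic direct sum of the $\cL(H_y)$ is a multiplier Hopf algebra (\cite{VD}). For $x\in\cM$, set
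$$|x|_n=\sup\{\|x_y\|:|y|=n\}.$$

Represent the copy $t$ of $C(SO(3))$ on $K$ by $f\mapsto\sum_{e\in B_t}f(g(e))p_e$. The resulting representation of the free product corresponds to the unitary $U\in\cM\bar\otimes\cL(K)$ with components
\begin{equation}\label{Uy}
U_y=D_{t_1}(\pi_1)\cdots D_{t_n}(\pi_n).
\end{equation}
Here and below, the $l$-th factor acts on $H_{\pi_l}$ and on $K$. We have $(\delta\otimes\id)(U)=U_{13}U_{23}$. The entries of $U_y$ are finite sums of tensor products of self-adjoint operators. Hence the entries $u_{ab}\in\cM$ of $U$ satisfy
\begin{equation}\label{real}
u_{ab}^*=u_{ab},\qquad R(u_{ab})=u_{ba}^*=u_{ba}.
\end{equation}

\begin{prop}\label{decay}
For all edges $a,b$ and all $n$, we have $|u_{ab}|_n\le8^{|a|+|b|+1}\,2^{-n}$.
\end{prop}
\begin{pf}
Let $P_t$ be the projection onto the span of the top edges of the vertices of colour $t$. Split $D=D_t(\pi)$ into the four contractions
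$$P_tDP_t,\qquad(1-P_t)DP_t,\qquad P_tD(1-P_t),\qquad(1-P_t)D(1-P_t).$$
We call them a \emph{turn}, a \emph{down} step, an \emph{up} step and a \emph{level} step. They change the depth by $0$, $1$, $-1$ and $0$ respectively. A turn is a diagonal matrix, and its entry at the top edge of $\alpha$ is the average in Lemma \ref{labels}(b). So a turn at depth $j$ has norm at most $8^{-(2j+2)}$.

Expand (\ref{Uy}) into $4^n$ terms, and consider a term whose $(a,b)$-entry is non-zero. We read it from the right, starting at depth $|b|$. The depth after each step is then determined.

If $t\ne t'$, then $1-P_t\le P_{t'}$. Hence a down step or a level step can be followed only by a turn or a down step. A string of steps without turns therefore consists of some up steps, then at most one level step, then some down steps. If it leads from depth $j$ to depth $j'$, its length is at most $j+j'+1$. So if the turns of our term occur at depths $j_1,\dots,j_k$, then
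$$n\le|a|+|b|+1+\sum_{i=1}^k(2j_i+2).$$
The $(a,b)$-entry of the term thus has norm at most $\prod_i8^{-(2j_i+2)}\le8^{|a|+|b|+1-n}$. Summing over the $4^n$ terms gives the result.
\end{pf}

Let ${\bf K}=\bigoplus_{m\ge0}K^{\otimes m}$. For $x\in F$ and $t=1,2$, let $\Pi_t(x)$ be the projection of $\bf K$ onto
$$[\,e_1\otimes\cdots\otimes e_m:\ m\ge0,\ e_k\in B_t,\ g(e_1)\cdots g(e_m)=x\,].$$
For fixed $t$, these projections are orthogonal and have sum $1$.

\begin{prop}\label{compact}
For $x,z\in F$, the restriction of $\Pi_1(x)\Pi_2(z)$ to $K^{\otimes m}$ is compact and has norm at most $8^{-m}$. In particular, $\Pi_1(x)\Pi_2(z)\in\cK({\bf K})$.
\end{prop}
\begin{pf}
Say that a matrix is \emph{dominated} by a non-negative matrix $C$ if the moduli of its entries are at most the entries of $C$. Its norm is then at most $\|C\|$. If $C$ is compact then so is the dominated matrix, as one sees by deleting finitely many rows from both.

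First consider the matrix $Q$ of (\ref{overlap}) on the $\ell^2$-space of the vertices. Write $Q=Q_0+L+L^*$, where $Q_0$ is the contribution of the edge $o$ and $L$ increases the depth by one. Then $Q_0$ has rank two and norm $1/d_0$. The columns of $L$ are orthogonal, and the finitely many columns of depth $j$ have norm at most $d_{j+1}^{-1/2}$. So $Q$ is compact and
$$\|Q\|\le2^{-20}+2\cdot2^{-16}\le2^{-14}.$$

The case $m=0$ is trivial, so let $m\ge1$. A \emph{pattern} is a partition of $\{1,\dots,m\}$ into singletons and non-crossing pairs. There are at most $3^m$ patterns. For a pattern $\kappa$, let $I_\kappa$ be the set of tuples $(e_k)\in B_1^m$ such that
\itm (i) $e_l=\bar e_k$ for every pair $\{k,l\}$ of $\kappa$;
\itm (ii) the letters $g(e_k)$ at the singletons spell the reduced word of $x$.
\itm By free reduction, every tuple with $g(e_1)\cdots g(e_m)=x$ lies in some $I_\kappa$. Define $J_{\kappa'}\subseteq B_2^m$ in the same way, using $z$. In the two product bases, $\Pi_1(x)\Pi_2(z)$ is then dominated by a sum of at most $9^m$ matrices of the form
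$$C=\Big(\prod_{k=1}^m|\langle e_k,e'_k\rangle|\Big)_{(e_k)\in I_\kappa,\ (e_k')\in J_{\kappa'}}.$$
Since $9\cdot2^{-7}<1/8$, it suffices to show that $C$ is compact with $\|C\|\le\|Q\|^{m/2}$.

Form a bipartite multigraph whose nodes are the blocks of $\kappa$ and the blocks of $\kappa'$. It has $m$ links: the $k$-th joins the two blocks containing $k$. Its components are even cycles and paths, and the ends of the paths are the singletons.

A row and a column of $C$ assign to each node $v$ a vertex $\alpha_v$ of the tree, namely the one whose set $B_{\alpha_v}$ contains the vectors of that block. For a singleton, the vector and the vertex are prescribed by (ii). For a pair, there are $d_{\alpha_v}$ choices of vectors once $\alpha_v$ is given. Let $\chi(\alpha)$ be $1$ if linked nodes always receive neighbouring vertices, and $0$ otherwise. By (\ref{overlap}), the entry of $C$ is
$$\chi(\alpha)\prod_{v\ {\rm pair}}d_{\alpha_v}^{-1}\prod_{v\ {\rm singleton}}d_{\alpha_v}^{-1/2}.$$
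This depends only on the vertices. Let $W$ and $W'$ be the isometries that send an assignment of vertices to the blocks of $\kappa$, respectively $\kappa'$, to the normalized indicator function of the tuples inducing it. Then $C=WC'W'^*$, where $C'$ has the entries
$$\chi(\alpha)\prod_vd_{\alpha_v}^{-1/2}.$$

Now select every second link in each component, starting from one end in the case of a path. We obtain $\ell\ge m/2$ disjoint links. They cover all nodes except at most one end of each path, and the vertices at those ends are prescribed. Discard the factors $d_{\alpha_v}^{-1/2}\le1$ of the uncovered nodes, and the neighbour conditions of the unselected links. This shows that $C'$ is dominated by a submatrix of $Q^{\otimes\ell}$, as required.
\end{pf}

\section{A duality of Kac type}

Let $\cN=\prod_{m\ge0}\cL(K^{\otimes m})\subseteq\cL({\bf K})$. The identifications $K^{\otimes(m+m')}=K^{\otimes m}\otimes K^{\otimes m'}$ give a normal comultiplication on $\cN$, namely $\delta(x)_{m,m'}=x_{m+m'}$. Its coidentity is $x\mapsto x_0$. Numbering the leg of $\cM$ by $0$, put
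$$X_0=1,\qquad X_m=U_{01}U_{02}\cdots U_{0m},\qquad X=(X_m)_{m\ge0}\in\cM\bar\otimes\cN.$$
Then $X$ is a unitary. It satisfies (\ref{bich}): the first equation holds by definition, and the second follows from the one for $U$. The entries of $X_m$ are the products $u_{a_1b_1}\cdots u_{a_mb_m}$.

\begin{defn}
Let $T\subseteq\cM$ be the $C^*$-algebra generated by the $u_{ab}$, and let
$$S=[\,\Pi_{t_1}(x_1)\cdots\Pi_{t_n}(x_n):\ n\ge2,\ t_l\ne t_{l+1},\ x_l\in F\,]\subseteq\cN.$$
\end{defn}

By (\ref{real}), $T$ is the closed span of the entries of the $X_m$ with $m\ge1$. It acts non-degenerately on $\bigoplus_yH_y$ since $\sum_au_{ab}^2=1$. By Proposition \ref{decay},
\begin{equation}\label{c0}
\lim_{n\to\infty}|x|_n=0\qquad(x\in T).
\end{equation}
The spanning set of $S$, together with $0$, is closed under products and adjoints. So $S$ is a $C^*$-algebra, and $S\subseteq\cK({\bf K})$ by Proposition \ref{compact}. It is non-degenerate, and $S''$ contains every $\Pi_t(x)$, because $\sum_z\Pi_t(z)=1$ for both colours. Both algebras are separable.

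\begin{lem}\label{mult}
$X\in M(T\otimes S)$.
\end{lem}
\begin{pf}
Fix $x\in T$ and an edge $b$. The $(a,b)$-entry of $U_y$ vanishes if $a$ cannot be reached from $b$ in $|y|$ moves between adjacent edges. Hence, after deleting finitely many entries, the column $(u_{ab}x)_a$ has norm at most $\sup_{k>n}|x|_k$, where $n$ is as large as we like. By (\ref{c0}), this shows that $U(T\otimes\cK(K))\subseteq T\otimes\cK(K)$. The same argument applies to $U^*$. So $U\in M(T\otimes\cK(K))$, and therefore $X\in M(T\otimes\cK({\bf K}))$.

For any unitary representations $\pi_1,\dots,\pi_n$ of $F$, put $Z=D_{t_1}(\pi_1)\cdots D_{t_n}(\pi_n)$. Rearranging factors that act on disjoint legs, we obtain
\begin{equation}\label{grid}
(Z_{01}\cdots Z_{0m})_{m\ge0}=\prod_{l=1}^n\Big(\sum_{x\in F}\pi_l(x)\otimes\Pi_{t_l}(x)\Big),
\end{equation}
where the $l$-th factor acts on $H_{\pi_l}$ and $\bf K$. In particular, $X$ commutes with $1\otimes S'$.

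As $S$ is a non-degenerate algebra of compact operators, $S'$ is a product of matrix algebras and $S''\cap\cK({\bf K})=S$. Averaging over the compact unitary group of $S'$ thus gives a conditional expectation $\Phi:\cK({\bf K})\to S$. For $w\in T\otimes S$, the elements $Xw$ and $wX$ of $T\otimes\cK({\bf K})$ commute with $1\otimes S'$. So they are fixed by $\id\otimes\Phi$ and lie in $T\otimes S$.
\end{pf}

To recover $S$ from $X$, we need representations of $T$ that are not normal on $\cM$. Call a unitary representation of $F$ \emph{admissible} if it is weakly contained in the direct sum of the non-trivial irreducible representations of $SO(3)$. The normalized characters of these representations tend to $0$ at every rotation other than $1$. So the regular representation $\lambda$ of $F$ is admissible, and so are its multiples.

\begin{lem}\label{reps}
Let $n\ge1$, let $t_1,\dots,t_n$ be alternating and let $\pi_1,\dots,\pi_n$ be admissible. Then there is a representation $\rho$ of $T$ with
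$$(\rho\otimes\id)(U)=D_{t_1}(\pi_1)\cdots D_{t_n}(\pi_n),\qquad\|\rho(x)\|\le|x|_n\quad(x\in T).$$
\end{lem}
\begin{pf}
Let $I$ be the $C^*$-algebra generated by $F$ in the direct sum above. The direct sum of the words $y$ with colours $t_1,\dots,t_n$ is a faithful representation of $I^{\otimes n}$. By (\ref{Uy}), restriction to these words maps each $u_{ab}$ into the algebraic tensor power of $\mathbb C[F]$. It therefore defines a $*$-homomorphism $q:T\to I^{\otimes n}$ with $\|q(x)\|\le|x|_n$. Take $\rho=(\pi_1\otimes\cdots\otimes\pi_n)q$. It is non-degenerate because the matrix $(\rho(u_{ab}))$ is unitary.
\end{pf}

For an alternating sequence $\tau=(t_1,\dots,t_n)$, let $\rho_\tau$ be the representation obtained by taking every $\pi_l$ equal to $\lambda$.

\begin{prop}\label{kac}
$(T,X,S)$ is a Fourier duality of Kac type.
\end{prop}
\begin{pf}
The normal functionals on $\cN$ that vanish on the summand $m=0$ restrict to an $S$-invariant subspace of $S^*$. The slices of $X$ by its closure form a dense subspace of $T$.

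In the other direction, the normal functionals of the $\rho_\tau$, for $\tau$ of length at least two, span a $T$-invariant subspace of $T^*$. By (\ref{grid}), the slices of $(\rho_\tau\otimes\id)(X)$ with respect to the standard basis of $\ell^2(F)^{\otimes n}$ are exactly the products $\Pi_{t_1}(x_1)\cdots\Pi_{t_n}(x_n)$. So the slices of $X$ by the closure of this subspace form a dense subspace of $S$.

We can now apply Lemma \ref{canc} to $X$ and to $X^\sigma$. In the second case, the required formula for $\delta$ is the identity $X_{m+m'}=(X_m)_{12}(X_{m'})_{13}$. It follows that the comultiplications of $\cM$ and $\cN$ restrict to non-degenerate maps $T\to M(T\otimes T)$ and $S\to M(S\otimes S)$ with cancellation. Their extensions to multipliers agree with the normal maps, so coassociativity and (\ref{bich}) persist. The two coidentities restrict to $T$ and $S$.

By (\ref{real}), $R$ restricts to a coinvolution of $T$. For a tuple of edges ${\bf a}=(a_1,\dots,a_m)$, let $\tilde{\bf a}$ be the reversed tuple. The formula $R_S(x)_{\bf a,b}=x_{\tilde{\bf b},\tilde{\bf a}}$ defines a coinvolution of $\cN$. Since the transpose of $p_e$ is $p_{\bar e}$, we have $R_S(\Pi_t(x))=\Pi_t(x^{-1})$. Thus $R_S(S)=S$. Finally,
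$$(X_m^*)_{\bf a,b}=u_{b_ma_m}\cdots u_{b_1a_1}=R((X_m)_{\bf a,b})=(X_m)_{\tilde{\bf b},\tilde{\bf a}}.$$
This gives both antipode identities, because every functional on $S\subseteq\cK({\bf K})$ is normal.
\end{pf}

\begin{thm}\label{main}
There is a Fourier duality $(T,X,S)$ of Kac type, with $S$ and $T$ separable, such that the following hold.
\itm (a) $T$ is residually finite-dimensional and satisfies the axiom of Vaes and Van Daele, and $S$ is an algebra of compact operators.
\itm (b) Neither $S$ nor $T$ has a Haar weight.
\itm (c) $A_S=(0)$ and $A_T=(0)$.
\itm (d) There is no $X$-covariant and no $X^\sigma$-covariant representation.
\end{thm}
\begin{pf}
We take the duality of Proposition \ref{kac}. In (a), only the axiom of Vaes and Van Daele remains to be checked. Write $\Psi(x\otimes x')=\delta(x)(1\otimes x')$, and let $c_y\in\cM$ be the unit of $\cL(H_y)$. Suppose that $w\in T\otimes_hT$ and $\Psi(w)=0$. For all words $y$ and $y'$,
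$$\Psi((c_y\otimes c_{y'})w)=\delta(c_y)\Psi(w)(1\otimes c_{y'})=0.$$
The map $\Psi$ is injective on the algebraic tensor square of a multiplier Hopf algebra. Hence $(c_y\otimes c_{y'})w=0$ for all $y$ and $y'$, and so the image of $w$ in $T\otimes T$ is zero. The canonical map $T\otimes_hT\to T\otimes T$ is injective (\cite[Section 1]{VaV}), and thus $w=0$. The second map is treated in the same way.

For (b), (c) and (d), we apply Proposition \ref{obstr} to $(T,X,S)$ and $(S,X^\sigma,T)$. We must show that both algebras are transient.

Let $x\in S_+$ and $r>0$. As $x$ is compact, there is an $n$ such that $(x-r)_+$ vanishes on $K^{\otimes m}$ for all $m\ge n$. Then (\ref{trans}) holds for the representation of $S$ on $K^{\otimes n}$.

Now let $x\in T_+$ and $r>0$. By (\ref{c0}), there is an $n\ge2$ such that $|(x-r)_+|_k=0$ for all $k\ge n$. Let $\tau$ be alternating of length $n$. For words $y$ and $y'$, regarded as representations of $T$, put
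$$\rho=(y\otimes\rho_\tau\otimes y')\delta^{(2)}.$$
Then $(\rho\otimes\id)(U)$ is the product of $U_y$, $(\rho_\tau\otimes\id)(U)$ and $U_{y'}$. At each of the two junctions, two factors of the same colour may meet. If so, we merge them using $D_t(\pi)D_t(\pi')=D_t(\pi\otimes\pi')$. One of $\pi,\pi'$ is $\lambda$, so $\pi\otimes\pi'$ is a multiple of $\lambda$ and is admissible. Thus $\rho$ is one of the representations of Lemma \ref{reps}, of some length $k\ge n$. It follows that $\rho((x-r)_+)=0$. Since the direct sum of the words $y$ is faithful on $T$, equation (\ref{trans}) holds for $\rho_\tau$.
\end{pf}

\begin{rem}
(a) The Haar weight of $\cM$ restricts to a weight on $T$. This does not conflict with the theorem, since it is invariant under the normal states of $\cM$, whereas the proof uses the states of the $\rho_\tau$.
\itm (b) The algebra $S$ does not satisfy the axiom of Vaes and Van Daele. The same can happen in the full duality of a group. If $p\in C^*(SL_3(\mathbb R))$ is the Kazhdan projection, then $\delta(p)=p\otimes p$, because this group has no non-trivial finite-dimensional unitary representations. So $\delta(p)(1\otimes x)=0$ whenever $px=0$.
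\end{rem}

\section{A reduced duality}

We now give an example in which the Fourier algebras are as well behaved as those of a locally compact quantum group. The notation of Sections 2 and 3 is no longer in force.

The starting point is that $e^{ibb'}$ defines a Fourier duality of the half-line $[0,\infty)$ with itself. The missing inverse $b\mapsto-b$ is supplied by analytic continuation of dilations, a mechanism familiar from \cite{Bor}. Adjoining the dilations on both sides then gives irreducibility. For another use of positive cones in examples of $ax+b$ type, see \cite{BSV}.

\medskip
Let $\Gamma=(0,\infty)\times[0,\infty)$, with the product $(a,b)(a',b')=(aa',b+ab')$. We also write $a$ and $b$ for the coordinate functions. The maps $\gamma_s(a,b)=(a,e^sb)$ are automorphisms of $\Gamma$. Let
$$S=C_0(\Gamma)\rtimes\mathbb R,\qquad u_sfu_s^*=f\circ\gamma_s.$$
Functions of $a$ are central in $M(S)$. The product of $\Gamma$, together with $\delta(u_s)=u_s\otimes u_s$, defines a comultiplication on $S$. It has the coidentity $f\mapsto f(1,0)$, $u_s\mapsto1$.

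Let $A\in M(S\otimes S)$ be given by the function $(a,b)\mapsto u_{\log a}$, where $(a,b)$ is the variable of the second leg. Put
$$E=\exp(i\,b\otimes b),\qquad X=EAA^\sigma.$$
Since $A$ and $A^\sigma$ commute, we have $X^\sigma=X$.

Let $H=L^2((0,\infty),dr/r)$. Define a representation $\pi$ of $S$ on $H\otimes H$ as follows: $a$ and $b$ multiply by the two variables, and $u_s$ acts on the second factor by $(u_s\eta)(r)=\eta(e^sr)$. The open set $\{b>0\}$ is dense and invariant, so it gives an essential ideal $J\cong C_0(0,\infty)\otimes\cK(H)$ of $S$. As $\pi$ is faithful on $J$, it is faithful on $S$. Let $N\subseteq S^*$ be the space of normal functionals of $\pi$.

\begin{prop}\label{dual2}
$S$ is a Hopf $C^*$-algebra with cancellation, and $(S,X,S)$ is a Fourier duality. The slices of $X$ by $N$ form a dense subspace of $S$.
\end{prop}
\begin{pf}
We have $A_{12}E_{13}A_{12}^*=\exp(i\,b\otimes a\otimes b)$, and so $(\id\otimes\delta)(EA)=(EA)_{12}(EA)_{13}$. Moreover $(\id\otimes\delta)(A^\sigma)=A^\sigma_{12}A^\sigma_{13}$, and $A^\sigma_{12}$ commutes with $(EA)_{13}$ because its first leg is central. This proves the first equation of (\ref{bich}). The second follows from $X^\sigma=X$.

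Let $h\in L^1(\mathbb R)$ and $\xi,\eta\in C_c^\infty(0,\infty)$. Let $\omega\in N$ be the product of the functional $k\mapsto\int h(s)k(e^s)\,ds$ on $L^\infty(0,\infty)$ and the functional $\langle\,\cdot\,\eta,\xi\rangle$ on $\cL(H)$. Such products are total in $N$, and
\begin{equation}\label{slice}
(\omega\otimes\id)(X)=f_{\xi,\eta}\int h(s)u_s\,ds,\qquad f_{\xi,\eta}(a,w)=\int_0^\infty e^{irw}\eta(ar)\overline{\xi(r)}\,\frac{dr}r.
\end{equation}
The function $f_{\xi,\eta}$ has compact support in $a$ and is entire in $w$. Integration by parts shows that it is $O((1+|w|)^{-1})$ for ${\rm Im}\,w\ge0$, uniformly in $a$. In particular it belongs to $C_0(\Gamma)$.

Suppose that a finite measure $m$ on $\Gamma$ annihilates all the $f_{\xi,\eta}$. Varying $\xi$ and then $\eta$, we find that
$$\int_\Gamma e^{irb}\zeta(a)\,dm(a,b)=0\qquad(r>0,\ \zeta\in C_c^\infty(0,\infty)).$$
Because $b\ge0$, the left side is continuous for ${\rm Im}\,r\ge0$ and holomorphic for ${\rm Im}\,r>0$. By Schwarz reflection it vanishes for all real $r$, and so $m=0$. Hence the elements (\ref{slice}) are total in $S$. Lemma \ref{canc} and the symmetry of $X$ complete the proof.
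\end{pf}

\begin{prop}\label{four2}
$N$ is a Hopf ideal, and it is contained in every left or right Hopf ideal of $S^*$. Hence $A_S=N$, the algebra $S$ is irreducible, and $(S,X,S)$ is reduced.
\end{prop}
\begin{pf}
A representation of $S$ is non-degenerate on $J$ exactly when $b$ has trivial kernel in it. In that case its quasi-equivalence class is determined by its restriction to the functions of $a$.

Let $\rho$ be any representation of $S$. In both $(\pi\otimes\rho)\delta$ and $(\rho\otimes\pi)\delta$, the element $b$ acts as $b\otimes1+a\otimes b$. This is a sum of two strongly commuting positive operators, one of which has trivial kernel. The element $a$ acts as $a\otimes a$, which is unitarily equivalent to a multiple of $\pi(a)$. So both representations are quasi-equivalent to $\pi$. In particular, $N$ is a two-sided ideal.

A non-zero closed $S$-invariant subspace $L\subseteq S^*$ consists of the normal functionals of some representation $\rho$. By the above, $[NL]=N=[LN]$. So if $L$ is a left or right ideal, it contains $N$. The remaining assertions follow from the faithfulness of $\pi$ and Proposition \ref{dual2}.
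\end{pf}

The map $\iota(a,b)=(1/a,b/a)$ is an involutive anti-automorphism of $\Gamma$ that commutes with $\gamma$. So $R(f)=f\circ\iota$ and $R(u_s)=u_{-s}$ define a coinvolution of $S$. The automorphisms $\tau_t={\rm Ad}\,u_{2\pi t}$ commute with $R$ and satisfy $\delta\tau_t=(\tau_t\otimes\tau_t)\delta$. Let $\tau_{i/2}$ be the analytic generator, and put $\kappa=R\tau_{i/2}$. The next result says that $\kappa$ is an antipode of the form obtained in \cite{Wor2} for manageable multiplicative unitaries.

\begin{prop}\label{anti2}
The slices $(\omega\otimes\id)(X)$, $\omega\in N$, form a core for $\kappa$, and
$$\kappa((\omega\otimes\id)(X))=(\omega\otimes\id)(X^*).$$
\end{prop}
\begin{pf}
Let $\omega$ be as in (\ref{slice}). By the estimate following that formula, $z\mapsto f_{\xi,\eta}(a,e^{2\pi z}b)$ is a continuous map from the strip $0\le{\rm Im}\,z\le1/2$ to $C_0(\Gamma)$, holomorphic in the interior. Its value at $i/2$ is $f_{\xi,\eta}(a,-b)$. Since $\tau_t$ fixes every $u_s$, we obtain
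$$\kappa((\omega\otimes\id)(X))=\Big(\int h(s)u_{-s}\,ds\Big)f_{\xi,\eta}(1/a,-b/a).$$
Slicing $X^*=(A^\sigma)^*A^*E^*$ by $\omega$ gives the same element. As $\kappa$ is closed, the formula extends to all $\omega\in N$. Finally, $(\tau_{-t}\otimes\tau_t)(X)=X$. So the slices form a dense $\tau$-invariant subspace of the domain of $\tau_{i/2}$, and hence a core.
\end{pf}

\begin{thm}\label{second}
There is a separable, irreducible Hopf $C^*$-algebra $S$ with cancellation and a coidentity, together with a reduced Fourier duality $(S,X,S)$ with $X^\sigma=X$, such that the following hold.
\itm (a) $A_S$ is both the smallest left Hopf ideal and the smallest right Hopf ideal.
\itm (b) The duality has an antipode $\kappa=R\tau_{i/2}$ as in Proposition \ref{anti2}.
\itm (c) $S$ has no Haar weight, and there is no $X$-covariant representation.
\end{thm}
\begin{pf}
Only (c) remains. Composition with $R$ exchanges left and right invariant weights. So let $\varphi$ be lower semicontinuous and left invariant, and let $x\in S_+$ with $\varphi(x)<\infty$. Let $\theta$ be a vector state of $\pi$ supported in $\{1\le b\le2\}$, and put $y=(\theta\otimes\id)\delta(x)$. Then $\varphi(y)=\varphi(x)$.

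For $k>0$, choose a continuous $\chi_k:[0,\infty)\to[0,1]$ which equals $1$ on $[0,k]$ and $0$ on $[2k,\infty)$. Let $b$ and $b'$ denote the variables in the first and second legs. The function $c_k=\chi_k(b'/b)$ is a multiplier of $J\otimes S$. It is invariant under $\gamma_s\times\gamma_s$, so it commutes with $\delta(S)$. Therefore
$$y_k=(\theta\otimes\id)(c_k\delta(x))\in M(S)$$
satisfies $0\le y_k\le y$. In particular, $y_k\in S$ and $\varphi(y_k)<\infty$. The condition on the support of $\theta$ gives
$$\chi_{4k}(b)y_k=y_k,\qquad\chi_{k/2}(b)(y-y_k)=0.$$

Let $\theta'$ be a vector state of $\pi$ supported in $\{b\ge8k\}$. Since $b+ab'\ge b$, the first identity gives $(\theta'\otimes\id)\delta(y_k)=0$. So $\varphi(y_k)=0$. The second identity gives
$$0\le y-y_k\le(1-\chi_{k/2}(b))\,y\,(1-\chi_{k/2}(b)),$$
and the right side tends to $0$ in norm as $k\to\infty$. By lower semicontinuity, $\varphi(x)=\varphi(y)=0$.

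The last step is a version of Pauli's argument against a time operator. Suppose that $(\mu,\nu)$ is covariant. Put $V=(\nu\otimes\pi)(X)$ and $p=1_{[0,c]}(\mu(b))$, where $c>0$. By (\ref{cov}),
\begin{equation}\label{sub}
V(p\otimes1)V^*=1_{[0,c]}\big(\mu(b)\otimes1+\mu(a)\otimes\pi(b)\big)\le p\otimes1.
\end{equation}
So the slices of $V$ in its second leg leave the range of $p$ invariant. They are dense in the $C^*$-algebra $\nu(S)$, and hence $p$ commutes with $\nu(S)$. Thus equality holds in (\ref{sub}).

If $p\ne0$, then $p'=p\,1_{[r,\infty)}(\mu(a))\ne0$ for some $r>0$. The non-zero projection $p'\otimes1_{(c/r,\infty)}(\pi(b))$ lies under $p\otimes1$ and is orthogonal to the middle term of (\ref{sub}). This is a contradiction. So $p=0$ for every $c$, which is impossible on a non-zero Hilbert space.
\end{pf}

\begin{rem}
The two theorems leave room for a positive result under stronger hypotheses. The algebras of Theorem \ref{main} are not irreducible. The algebra of Theorem \ref{second} has an unbounded antipode and does not satisfy the axiom of Vaes and Van Daele. We do not know whether a Fourier duality between irreducible Hopf $C^*$-algebras has Haar weights when it is of Kac type, or when both algebras satisfy that axiom. We also do not know whether every symmetrically dualizable Hopf $C^*$-algebra (\cite[Section 2]{Ng}) has a Haar weight.
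\end{rem}

\begin{thebibliography}{99}
\bibitem{BS} S. Baaj and G. Skandalis, Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 425--488.
\bibitem{BSV} S. Baaj, G. Skandalis and S. Vaes, Non-semi-regular quantum groups coming from number theory, Comm. Math. Phys. 235 (2003), 139--167.
\bibitem{BM} S. Balcerzyk and J. Mycielski, On faithful representations of free products of groups, Fund. Math. 50 (1961), 63--71.
\bibitem{Bor} H.-J. Borchers, The CPT-theorem in two-dimensional theories of local observables, Comm. Math. Phys. 143 (1992), 315--332.
\bibitem{KV} J. Kustermans and S. Vaes, Locally compact quantum groups, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 837--934.
\bibitem{Kuz} Yu. Kuznetsova, Duals of quantum semigroups with involution, arXiv:1611.04830.
\bibitem{Lub} A. Lubotzky, Discrete Groups, Expanding Graphs and Invariant Measures, Progress in Math. 125, Birkh\"auser, 1994.
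\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, Hecke operators and distributing points on the sphere I, II, Comm. Pure Appl. Math. 39 (1986), S149--S186, and 40 (1987), 401--420.
\bibitem{MNW} T. Masuda, Y. Nakagami and S. L. Woronowicz, A $C^*$-algebraic framework for quantum groups, Internat. J. Math. 14 (2003), 903--1001.
\bibitem{Ng} C.-K. Ng, Duality of Hopf $C^*$-algebras, Internat. J. Math. 13 (2002), 1009--1025.
\bibitem{VaV} S. Vaes and A. Van Daele, Hopf $C^*$-algebras, Proc. London Math. Soc. 82 (2001), 337--384.
\bibitem{VD} A. Van Daele, Discrete quantum groups, J. Algebra 180 (1996), 431--444.
\bibitem{Wang} S. Wang, Free products of compact quantum groups, Comm. Math. Phys. 167 (1995), 671--692.
\bibitem{Was} S. Wassermann, $C^*$-algebras associated with groups with Kazhdan's property T, Ann. of Math. 134 (1991), 423--431.
\bibitem{Wor1} S. L. Woronowicz, Compact quantum groups, in: Sym\'etries quantiques (Les Houches, 1995), North-Holland, 1998, 845--884.
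\bibitem{Wor2} S. L. Woronowicz, From multiplicative unitaries to quantum groups, Internat. J. Math. 7 (1996), 127--149.
\end{thebibliography}

\end{document}
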